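\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumerate,natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\E}{\mathbb E}

\title{Which Changes of Precedence Order\\ Benefit an Admission Criterion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A college fills its seats one at a time, each according to one of several
rankings. Noda and Yago (2026) show that when the last two blocks of seats are
exchanged, the criterion moved later weakly gains, whatever the rankings. We
characterize all pairs of precedence orders that admit such a guarantee, for
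any number of criteria and any seat shares, by a cancellation test on the two
sequences of labels. The test has closed forms for two criteria and for moving
a block. It takes polynomial time for each fixed number of criteria, while the
general problem is coNP-complete even when seat shares are unchanged. The same
test governs the Boston mechanism when the criteria agree on acceptability.
Under deferred acceptance, no two distinct orders can be ranked in all finite
markets. In random markets with bounded lists and capacities, however, the
comparisons fail at only a bounded expected number of colleges, for any
popularity distribution and any number of students. This improves the previous
$O(n/\log n)$ bound for $n$ colleges to the optimal order.
\end{abstract}

\section{Introduction}

A college that values several qualities in its students can divide its seats
among several admission criteria. It must then decide how many seats each
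criterion receives and when those seats are filled. Both decisions are usually
announced before applications arrive. The college therefore needs to know
which changes in the rules favor a given criterion regardless of who applies
and how the applicants are ranked.

\citet{NY} identify one such change. If the last two blocks of the
\emph{precedence order} are exchanged, the criterion moved to the end weakly
prefers the new class. They also show by example that an exchange further
upstream can have the opposite effect. These results do not settle most
comparisons, such as those that interleave seats, move several blocks, or
change seat shares and timing together.

We settle all of them. Write the two orders as words whose letters are
criteria. A \emph{cancellation} removes one letter from each word according to
a simple rule. Our main result, Theorem~\ref{thm:main}, states that criterion
$A$ always weakly prefers the new order if and only if no sequence of
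cancellations leaves some other criterion with more letters in the new word
than in the old one. If such a sequence exists, it produces a counterexample
with just one more applicant than there are seats.

We then determine how far these comparisons survive in matching markets, under
student-proposing deferred acceptance (DA) and under the Boston mechanism.
Table~\ref{tab:summary} sets our results beside the earlier ones. The
large-market bound is new even for the exchange of the last two blocks.

\begin{table}[t]
\centering\small
\caption{Comparisons That Hold for Arbitrary Rankings}\label{tab:summary}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
Setting & \citet{NY} & This paper\\
\midrule
Single college & Terminal swaps and expansions
 & Exact test for all pairs of orders (Theorems~\ref{thm:main}
   and~\ref{thm:complexity})\\
DA, finite market & A terminal swap can fail
 & Every nontrivial comparison can fail (Theorem~\ref{thm:finite})\\
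DA, large market & $O(n/\log n)$ colleges fail in expectation
 & $O(1)$ colleges fail in expectation, which is sharp
   (Theorem~\ref{thm:large})\\
Boston & Terminal swaps
 & Exactly the single-college comparisons (Theorem~\ref{thm:boston})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Related Literature}

The choice rules studied here are the lexicographic rules of \citet{CY}, which
also underlie matching with slot-specific priorities \citep{KS}. The closest
paper is \citet{NY}. We take from it the model and the idea that each criterion
evaluates the whole class.

A second strand concerns reserve systems. With reserve and open seats,
\citet{DKPS} show that enlarging the reserve or processing reserve seats later
weakly raises the number of reserve-group students admitted at a school. The
two-criterion part of Corollary~\ref{cor:suffix} is a counterpart for arbitrary
rankings. \citet{DPS} study orders that target socioeconomic tiers.
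\citet{PSUY} show that a category becomes less selective when it is processed
later, and the proof of Corollary~\ref{cor:subsequence} uses a monotonicity of
the same kind. \citet{DIY} compare access under the two orders of two
overlapping reserves with different priorities. Each of these results signs a
particular change, whereas we identify every change that can be signed.

Finally, the method of bounding the probability that a rejection chain returns
to its origin is used in our random model by \citet{IM} and \citet{KP}, and
\citet{NY} adapt it to precedence orders. In those arguments, chains end at
colleges with vacancies. For arbitrary popularity, this shows that a vanishing
fraction of colleges is affected. We also use chains that end because a student
exhausts her list, and show that the two ways of ending together keep chains
short in every market.

\section{Model}

Let $I$ be a finite set of students. A focal college $c_0$ has $q$ slots and a
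finite set $T$ of criteria. Criterion $t$ has a strict ranking $\succ_t$ of
$I\cup\{\emptyset\}$, and finds $i$ \emph{acceptable} if $i\succ_t\emptyset$. A
\emph{precedence order} is a word $w=w(1)\cdots w(q)\in T^q$. Slot $\ell$ is a
\emph{$t$-slot} if $w(\ell)=t$. We write $t^a$ for a block of $a$ copies of
$t$, and juxtapose words to concatenate them.

Given applicants $X\subseteq I$, the slots act in order. Each admits the
remaining acceptable applicant whom its criterion ranks highest, and stays
vacant if there is none. The admitted set is $\Ch_w(X)$.

Criterion $t$ compares sets by a complete and transitive relation $\succeq_t$
that is \emph{responsive} to its ranking. That is, a set becomes strictly
better when a member is replaced by a higher-ranked student, an acceptable
student is added, or an unacceptable student is removed. An \emph{instance}
specifies the students, the rankings, their responsive extensions, and $X$. For
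$A\in T$ and orders of equal length, we say that $w'$ \emph{dominates $w$ for
$A$}, written $w'\dom_A w$, if
\[
 \Ch_{w'}(X)\succeq_A\Ch_w(X)\qquad\text{in every instance.}
\]

In a \emph{market}, there is a finite set $C$ of such colleges, and each
student submits an ordered list of colleges. DA is run between students and
slots, with each student trying the slots of a listed college in increasing
order. Holding everything else fixed, let $\mathcal A(w)$ be the set of
students who ever apply to $c_0$ when it uses $w$, and let $\mu(w)$ be the set
it admits. Each slot ends with its best acceptable applicant among those not
held by earlier slots. Hence, as in Lemma~1 of \citet{NY},
\begin{equation}\label{eq:rep}
 \mu(w)=\Ch_w(\mathcal A(w)).
\end{equation}
We use three standard properties of DA. Its outcome is stable \citep{GS}. Its
outcome and the set of proposals made do not depend on the order in which free
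students propose \citep{MW}. No student can gain by misreporting
\citep{DF,Roth}.

\section{Single College's Choice Problem}

\subsection{Cancellation}

The following example shows that similar-looking changes can behave
differently.

\begin{example}\label{ex:two}
Let $w=AABZ$ and $w'=BAZA$. The first two slots of $w'$ can admit only the
favorite of $B$ and the two favorites of $A$. The first three slots of $w$
admit all of these students. It follows that whoever $Z$ admits under $w'$ is
also admitted under $w$. The remaining slot of $w'$ belongs to $A$, and
Theorem~\ref{thm:main} below gives $w'\dom_A w$.

Now give $B$ a second slot, so that $w=AABBZ$ and $w'=BBAZA$. Let six
acceptable applicants be ranked as follows:
\[
 \succ_A:1,2,3,4,5,6;\qquad \succ_B:1,2,4,5,3,6;\qquad \succ_Z:3,6,1,2,4,5.
\]
Then $w$ admits $\{1,2,3,4,5\}$ and $w'$ admits $\{1,2,3,4,6\}$. Criterion $A$
is strictly worse off under $w'$, although both of its slots have moved later.
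\end{example}

For a word $u$, let $f_u(t)$ be the position of the first $t$ in $u$, with
$f_u(t)=\infty$ if there is none. Consider a pair $(u',u)$ of words of equal
length. Suppose that $s$ occurs in $u'$, that $t$ occurs in $u$, and that
\begin{equation}\label{eq:cancel}
 f_{u'}(s)\le f_{u'}(t)\qquad\text{and}\qquad f_u(t)\le f_u(s).
\end{equation}
The \emph{cancellation} $[s,t]$ deletes the first $s$ from $u'$ and the first
$t$ from $u$. In particular, one may always cancel a common letter against
itself, and one may always cancel the two initial letters. Given the criterion
$A$, the pair $(u',u)$ has a \emph{surplus} if some criterion other than $A$
occurs more often in $u'$ than in $u$.

\begin{thm}\label{thm:main}
For any $A\in T$ and $w,w'\in T^q$, the following are equivalent.
\begin{enumerate}[(a)]
\item $w'\dom_A w$.
\item In every instance, each student in $\Ch_{w'}(X)\setminus\Ch_w(X)$ is
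admitted under $w'$ by an $A$-slot.
\item No sequence of cancellations, including the empty one, turns $(w',w)$
into a pair with a surplus.
\end{enumerate}
If these conditions fail, there are rankings of a set $X$ of $q+1$ applicants,
all acceptable to every criterion, such that $\Ch_w(X)\succ_A\Ch_{w'}(X)$ for
every responsive extension.
\end{thm}

All proofs are in Appendix~\ref{app}. To interpret $[s,t]$, imagine a student
whom $s$ and $t$ rank first and all other criteria rank last. By
\eqref{eq:cancel}, she occupies the first $s$-slot under one order and the
first $t$-slot under the other. The remaining applicants then face the two
shortened words. The substance of the theorem is that students of this simple
kind generate every possible failure. In the second half of
Example~\ref{ex:two}, the cancellations $[B,A]$, $[B,A]$, $[A,Z]$ lead to
$(ZA,BB)$, in which $Z$ is in surplus.

Condition (c) is inherited by the pair that results from a cancellation.
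Cancelling initial letters therefore gives
\begin{equation}\label{eq:suffix}
 w'\dom_A w\quad\Longrightarrow\quad (w')^{-h}\dom_A w^{-h}
 \qquad(0\le h\le q),
\end{equation}
where $w^{-h}$ is $w$ with its first $h$ letters removed.

\subsection{Expansions and Swaps}

With two criteria, the test reduces to counting.

\begin{cor}\label{cor:suffix}
If $w'\dom_A w$, then for every $r$ and every $t\ne A$, the last $r$ slots of
$w'$ include no more $t$-slots than the last $r$ slots of $w$. The converse
holds if, after a common prefix, the two orders use only $A$ and one other
criterion $B$.
\end{cor}

With any number of criteria, $A$ gains when arbitrary slots are removed and
replaced by $A$-slots at the end.

\begin{cor}\label{cor:subsequence}
If $v$ is a subsequence of $w$, not necessarily consecutive, then
$vA^{q-|v|}\dom_A w$.
\end{cor}

Theorems~1 and~2 of \citet{NY} are both special cases of
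Corollary~\ref{cor:subsequence}. The next result gives the exact boundary of
their later-block advantage.

\begin{cor}\label{cor:move}
Let $a\ge1$, and let $v,y,z$ be words such that $y$ contains a letter other
than $A$. Then $v\,y\,A^a z\dom_A v\,A^a y\,z$ if and only if either $z$
contains no letter other than $A$, or $yz$ uses only one criterion other
than~$A$.
\end{cor}

When each criterion is applied in a single stage, only one kind of
rearrangement carries a guarantee.

\begin{cor}\label{cor:blocks}
Suppose that $w\neq w'$ give each criterion the same number of slots, and that
each criterion's slots are consecutive in both orders. Then $w'\dom_A w$ if and
only if $w'$ is obtained from $w$ by moving the $A$-block to the end.
\end{cor}

\subsection{Complexity}

One might hope for a counting rule like Corollary~\ref{cor:suffix} in general,
or at least for rearrangements. Unless $\mathrm P=\mathrm{NP}$, no efficiently
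checkable rule exists. In the following statement, orders are written out slot
by slot.

\begin{thm}\label{thm:complexity}
Whether $w'\dom_A w$ can be decided by examining at most $(q+1)^{2|T|}$ pairs
of words, and hence in polynomial time for each fixed $|T|$. When $T$ is part
of the input, the problem is coNP-complete, even if $w'$ is a rearrangement
of~$w$.
\end{thm}

\section{Deferred Acceptance in Finite Markets}

Under DA, a rejection at $c_0$ can set off further rejections that bring $c_0$
a new applicant. Example~4 of \citet{NY} uses this feedback to overturn a
terminal swap. The same feedback can overturn any comparison, and it can do so
for all criteria at once.

\begin{thm}\label{thm:finite}
For any distinct $w,w'\in T^q$, there is a market in which every student is
acceptable to every slot, every list has length at most two, and
$\mu(w)\succ_t\mu(w')$ for every $t\in T$.
\end{thm}

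A positive result for DA must therefore restrict the market.

\section{Large Markets}

We use the random model of \citet{IM} and \citet{KP}. There are $n\ge k$
colleges, each with capacity at most $\bar q$ and with arbitrary fixed rankings
and precedence order. Each student independently forms a list of $k$ colleges
by successive draws without replacement from a distribution $(p_c)_{c\in C}$
with all $p_c>0$. Let $\pi_c$ be the probability that a given student lists
$c$, so that $\sum_c\pi_c=k$. We write $\mathcal A_c$ and $\mu_c$ when $c$ is
the focal college.

\begin{thm}\label{thm:large}
There is a constant $K$, depending only on $k$ and $\bar q$, such that in every
random market, for every college $c$ and any two of its orders $w,w'$,
\[
 \Pr[\mathcal A_c(w)\ne\mathcal A_c(w')]\le K\pi_c .
\]
Consequently, fix for each college a criterion $A_c$ and orders
$w'_c\dom_{A_c}w_c$. The comparison $\mu_c(w'_c)\succeq_{A_c}\mu_c(w_c)$ fails
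with probability at most $K\pi_c$, and the expected number of colleges at which
it fails is at most $Kk$.
\end{thm}

Theorem~4 of \citet{NY} concerns terminal swaps and assumes that
$|I|\le\bar qn$ and that all students are acceptable. Its proof bounds the
expected number of failing colleges by $O(n/\log n)$. Theorem~\ref{thm:large}
needs neither assumption.

It also shows that failures vanish uniformly across colleges whenever
$p_{\max}=\max_cp_c\to0$, because $\pi_c\le kp_{\max}/(1-kp_{\max})$ once
$kp_{\max}<1$. For uniformity, \citet{NY} assume sufficient thickness: the
expected number of colleges that have popularity within a constant factor of
$p_{\max}$ and are listed by fewer students than they have seats must diverge.
That condition implies $p_{\max}\to0$, but ours requires no vacancies.

The key step is the following bound. To \emph{close} a college is to make it
reject everyone.

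\begin{lem}\label{lem:close}
There is a constant $K_0\ge1$, depending only on $k$ and $\bar q$, such that
closing any one college changes the college assignment of at most $K_0$
students in expectation.
\end{lem}

The proof distinguishes two kinds of students. A student who would be rejected
by a substantial share of colleges has a substantial chance of ending up
unmatched once she is displaced, and at most $\bar q$ students can become
unmatched. Students who would be accepted almost everywhere must be scarce,
since otherwise they would crowd one another out. A displaced student of this
second kind therefore has a substantial chance of not displacing another.

We have not optimized $K$, but the order of the bound cannot be improved.

\begin{example}\label{ex:sharp}
Let $k=2$ and let $p$ be uniform. There are $n$ students, divided into five
equal groups $G_1,\dots,G_5$. Every college has two slots and two criteria,
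which accept everyone and rank the groups as follows:
\[
 \succ_A:G_1,G_4,G_3,G_2,G_5;\qquad \succ_B:G_5,G_2,G_1,G_3,G_4 .
\]
Colleges other than the focal college $c$ use $AB$. Fix $d\ne c$ and students
$i_g\in G_g$ for $g=1,\dots,5$. Consider the event that $i_1$ and $i_4$ list
$c$ first, $i_5$ lists $d$ first, $i_3$ lists $(c,d)$, $i_2$ lists $(d,c)$, and
$c$ and $d$ appear nowhere else in any list.

On this event, $\mu_c(AB)=\{i_1,i_3\}$. Under $BA$, college $c$ rejects $i_3$,
who displaces $i_2$ from $d$. Hence $\mu_c(BA)=\{i_1,i_2\}\succ_B\mu_c(AB)$,
although $AB\dom_B BA$.

There are $(n-1)(n/5)^5$ such events. They are disjoint, and each has
probability $(1+o(1))e^{-4}n^{-7}$. The comparison thus fails at each college
with probability at least $(1+o(1))e^{-4}5^{-5}/n$, while $\pi_c=2/n$. The
expected number of failing colleges stays bounded away from zero.
\end{example}

\section{Boston Mechanism}

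Under the Boston mechanism, students who are still unassigned in round $r$
apply to the $r$th college on their lists. Each college runs its vacant slots,
in order, on that round's applicants, and admissions are never revoked. Let
$\mu^{\mathrm{BM}}(w)$ be the class of $c_0$, with submitted lists held fixed.
Acceptability is \emph{criterion-independent} if all criteria of $c_0$ accept
the same students.

\begin{thm}\label{thm:boston}
We have $\mu^{\mathrm{BM}}(w')\succeq_A\mu^{\mathrm{BM}}(w)$ in every market
with criterion-independent acceptability if and only if $w'\dom_A w$.
\end{thm}

The proof combines \eqref{eq:suffix} with the coupling that \citet{NY} use for
terminal swaps. Their Example~5 shows that the condition on acceptability
cannot be dropped.

\section{Conclusion}

A change of precedence order is guaranteed to benefit a criterion exactly when
that criterion's own slots always select every newly admitted student. This
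property can be read from the two orders by cancellation. With two criteria,
more seats and later seats always help. With three or more, the labels of the
intervening and subsequent slots matter as well. Every comparison that is valid
for a single college remains valid under the Boston mechanism, for fixed lists
and criterion-independent acceptability. Under DA with short random lists and
bounded capacities, it remains valid at all but a bounded expected number of
colleges.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{linking} of $(u',u)$ assigns to each slot $\ell$ of $u'$ a value
$\lambda(\ell)$, which is a position of $u$ or $\infty$. No finite value is
assigned twice, and
\begin{equation}\label{eq:link}
 u(j)=u'(\ell)\text{ and }j<\lambda(\ell)
 \quad\Longrightarrow\quad
 j=\lambda(\ell')\text{ for some }\ell'<\ell .
\end{equation}
We say that $\ell$ \emph{uses} $\lambda(\ell)$. A slot $\ell$ is \emph{bad} if
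$u'(\ell)\ne A$ and $\lambda(\ell)=\infty$, and a linking is bad if it has a
bad slot. We add a fourth condition:
\begin{enumerate}
\item[(d)] The pair $(w',w)$ has no bad linking.
\end{enumerate}

\begin{proof}
\emph{Step 1: (c) implies (d).}
We show by induction on length that any pair $(u',u)$ with a bad linking
$\lambda$ can be cancelled to a pair with a surplus. Suppose that $(u',u)$ does
not already have a surplus. It suffices to find one cancellation after which a
bad linking still exists.

Call a slot $\ell$ \emph{short} if $\lambda(\ell)\le f_u(u'(\ell))$, and
\emph{long} otherwise. Condition \eqref{eq:link} is vacuous at a short slot.
Since there is no surplus, the letter of a bad slot occurs in $u$, so every bad
slot is long.

Let $\ell$ be the first long slot, and put $t=u'(\ell)$ and $j=f_u(t)$. By
\eqref{eq:link}, $j=\lambda(\ell_0)$ for some $\ell_0<\ell$. Put
$s_0=u'(\ell_0)$. Since $\ell_0$ is short, $j\le f_u(s_0)$. Define
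\[
 s=\begin{cases}
   t&\text{if $t$ occurs in $u'$ before slot $\ell$,}\\
   s_0&\text{otherwise,}
 \end{cases}
 \qquad \ell_1=f_{u'}(s).
\]
In both cases $\ell_1<\ell$, and $s,t$ satisfy \eqref{eq:cancel}.

Exchange the values $\lambda(\ell_0)$ and $\lambda(\ell_1)$. Both slots remain
short. If $s=s_0$, this holds because they carry the same letter. If $s=t$,
then $\ell_1$ receives $f_u(t)$, and $\ell_0$ receives a value at most
$f_u(t)\le f_u(s_0)$. For each slot from $\ell$ onward, neither its value nor
the set of values used before it changes. We therefore still have a linking,
with a bad slot at or after $\ell$.

Now the first $s$ of $u'$ uses the first $t$ of $u$. Deleting these two letters
preserves \eqref{eq:link} and the bad slot. Hence the pair obtained by $[s,t]$
has a bad linking.

\medskip\noindent\emph{Step 2: (d) implies (b).}
Given an instance, \emph{pad} it as follows. Add $q$ dummy applicants, placed
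in every ranking where $\emptyset$ was, and declare everyone acceptable. A slot
that was vacant now admits a dummy, and every other slot admits the same
student as before. It suffices to prove (b) for the padded instance.

Let $x_\ell$ be the student admitted by slot $\ell$ under $w'$. Let
$\lambda(\ell)$ be the slot that admits her under $w$, or $\infty$ if there is
none. Suppose that $w(j)=w'(\ell)=t$ and $j<\lambda(\ell)$. Under $w$, slot $j$
admits some $x\ne x_\ell$ while $x_\ell$ is available, so $x\succ_t x_\ell$.
Under $w'$, student $x$ must then have been admitted before slot $\ell$. Thus
$\lambda$ is a linking. By (d) it has no bad slot, which is (b).

\medskip\noindent\emph{Step 3: (b) implies (a).}
Pad the instance, so that both classes have $q$ members. Pair the students
admitted only under $w'$ with those admitted only under $w$. By (b), the first
member of each pair is chosen by an $A$-slot of $w'$ while the second is
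available, so $A$ ranks the first higher. Pass from the class under $w$ to the
class under $w'$ one pair at a time. Once dummies are ignored, each step
replaces a student by a better one, adds an acceptable student, removes an
unacceptable student, or does nothing. Responsiveness gives (a).

\medskip\noindent\emph{Step 4: If (c) fails, the stated counterexample exists.}
Cancel until some $t^*\ne A$ is in surplus. Then apply $[t^*,t^*]$ until
reaching a pair $(u',u)$ such that $t^*$ occurs in $u'$ but not in $u$. Take
$|u|+1$ acceptable applicants, including a student $y$ who is ranked first by
$t^*$ and last by every other criterion. With one more applicant than slots, no
slot ever admits its last-ranked student. So $y$ is admitted by a $t^*$-slot
under $u'$ and rejected under $u$.

Undo the cancellations in reverse order. To undo $[s,t]$, add an acceptable
student ranked first by $s$ and $t$ and last by all other criteria. Under each
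restored word, she is admitted by the first slot labeled $s$ or $t$. By
\eqref{eq:cancel}, this is exactly the restored slot. All other slots admit the
same students as before.

We arrive at a set $X$ of $q+1$ applicants in which $y$ is admitted by a
$t^*$-slot under $w'$ and rejected under $w$. No $A$-slot admits $y$ in either
run, so moving her to the last place among the applicants in $A$'s ranking
changes neither run. Then $\Ch_w(X)=X\setminus\{y\}$ and
$\Ch_{w'}(X)=X\setminus\{y'\}$ for some $y'\succ_A y$. Hence
$\Ch_w(X)\succ_A\Ch_{w'}(X)$, and (a) fails.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:suffix}}

\begin{proof}
Necessity follows from (c) by cancelling initial letters. For the converse, we
may discard the common prefix, because (b) can be applied to the applicants who
remain after it. For words in $A$ and $B$, the suffix inequalities rule out a
surplus, so it suffices to show that cancellations preserve them.

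A cancellation $[s,t]$ with $s\ne t$ must delete the two initial letters, which
preserves the inequalities. For $[t,t]$, let $N_t(r)$ count the $t$'s among the
last $r$ letters of a word of length $m$. Deleting the first $t$ replaces
$N_t(r)$ by $\min\{N_t(r),N_t(m)-1\}$ for each $r<m$. This map is monotone in
the function $N_t$. The inequalities can be stated equivalently in terms of
$N_B$ or, reversed, in terms of $N_A$. Both $[A,A]$ and $[B,B]$ therefore
preserve them.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:subsequence}}

\begin{proof}
Let $j_1<j_2<\cdots$ be positions of $w$ that spell $v$. We show by induction
that everyone admitted by the first $\ell$ slots of $v$ is admitted by the
first $j_\ell$ slots of $w$. By the induction hypothesis, slot $j_\ell$ of $w$
faces a subset of the applicants faced by slot $\ell$ of $v$. The two slots
have the same criterion. Hence any student chosen by slot $\ell$ of $v$ has
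either been admitted already under $w$ or is chosen by slot $j_\ell$. It
follows that $\Ch_v(X)\subseteq\Ch_w(X)$, which gives (b).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:move}}

\begin{proof}
The two conditions are sufficient by Corollaries~\ref{cor:subsequence}
and~\ref{cor:suffix}, respectively. If neither holds, there are distinct
letters $s,t\ne A$ with $s$ in $y$ and $t$ in $z$. Write $y=y_1sy_2$ and
$z=z_1tz_2$. Cancel the letters of $v$, and then those of $y_1$, against
themselves. This gives $(sy_2A^az,\,A^asy_2z)$, which $[s,A]$ turns into
\[
 (y_2A^az_1\,tz_2,\ A^{a-1}sy_2z_1\,tz_2).
\]
Cancelling each letter of $y_2A^{a-1}z_1$ against itself leaves
$(Atz_2,\,stz_2)$. The cancellation $[A,t]$ is now allowed. It yields
$(tz_2,\,sz_2)$, in which $t$ is in surplus.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:blocks}}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:subsequence}. Conversely, suppose
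that $w'\dom_A w$, and cancel all the $A$'s against themselves. The two
remaining words must be equal. Otherwise, cancelling initial letters up to, but
not including, the last position at which they differ would give a surplus. So
only the $A$-block has moved, and by Corollary~\ref{cor:suffix} it has moved
later.

Write $w=vA^ayz$ and $w'=vyA^az$ with $y$ nonempty. Neither $y$ nor $z$
contains $A$. They share no letter, because each criterion's slots are
consecutive in $w'$. Corollary~\ref{cor:move} then forces $z$ to be empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}}

\begin{proof}
Cancellations delete only first occurrences. A reachable pair is therefore
determined by how many copies of each letter have been deleted from each word,
which gives the bound $(q+1)^{2|T|}$. A sequence of at most $q$ cancellations
certifies non-dominance, so the problem is in coNP.

For hardness, we reduce from the NP-complete problem of deciding whether a
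graph has an independent set of size $\kappa\ge1$ \citep{Karp}. Let the graph
have $n$ vertices and edges numbered $e=1,\dots,m$. For each vertex $v$, put
\[
 b_v(e)=m-e+\mathbf 1[v\text{ is an endpoint of }e],\qquad
 \rho(e)=\kappa(m-e)+1,
\]
and $b_v(m+1)=\rho(m+1)=0$. These sequences are nonincreasing in $e$. A set $S$
of $\kappa$ vertices is independent if and only if
\begin{equation}\label{eq:indep}
 \sum_{v\in S}b_v(e)\le\rho(e)\qquad\text{for every }e.
\end{equation}
The criteria are $A$, $B$, the vertices $v_1,\dots,v_n$, and \emph{separators}
$s_1,\dots,s_m$. Let $y_e$ be a word with $n(b_v(e)-b_v(e+1))$ copies of each
vertex $v$, and let $r_e=n(\rho(e)-\rho(e+1))$. Define
\begin{gather*}
 z=s_1^{r_1}\cdots s_m^{r_m}v_1\cdots v_n,\qquad L=2|z|+1,\qquad
 y=y_1s_1^L\cdots y_ms_m^L,\qquad d=|y|,\\
 w=A^d\,y\,A^{d+\kappa}\,z\,B,\qquad
 w'=y\,A^d\,z\,A\,B\,A^{d+\kappa-1}.
\end{gather*}
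These words have polynomial length and are rearrangements of each other. By
condition (d) in the proof of Theorem~\ref{thm:main}, it suffices to show that
$(w',w)$ has a bad linking if and only if some $S$ of size $\kappa$ satisfies
\eqref{eq:indep}.

\medskip\noindent\emph{Step 1: From an independent set to a bad linking.}
By \eqref{eq:indep}, the copies of vertices of $S$ in $y_e,\dots,y_m$ are no
more numerous than the separators in $z$ with index at least $e$. Working down
from $e=m$, assign each such copy in $y_e$ to a distinct separator in $z$ with
index at least $e$. Define $\lambda$ along $w'$ as follows.
\begin{itemize}
\item The slots of $y$ use the first $A$-block of $w$. The next $d$ slots use
the first $d$ positions of the second $A$-block, in order.
\item In $z$, each assigned separator uses its assigned copy, and the vertices
of $S$ use the remaining $\kappa$ copies of $A$. Every other slot of $z$ uses
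the first unused copy of its own letter.
\item The next $A$-slot uses $B$, and all later slots have value $\infty$.
\end{itemize}
At each slot, all copies of its letter that precede its value have been used by
earlier slots. So $\lambda$ is a linking, and the $B$-slot is bad.

\medskip\noindent\emph{Step 2: From a bad linking to an independent set.}
By \eqref{eq:link}, the value of a slot is at most the position of any copy of
its letter that no earlier slot uses. Call the first $2d$ slots of $w'$
\emph{early}. They cannot use all $2d+\kappa$ copies of $A$, so the early
$A$-slots use positions before the segment $z$ of $w$. Each slot in the segment
$y$ or $z$ of $w'$ has a \emph{twin} at the corresponding place in $w$. By
induction along $w'$, no earlier slot uses its twin, and so its value is at
most the position of its twin.

The bad slot must therefore be the $B$-slot. The copy of $B$ in $w$ is then
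used by an earlier slot, which can only be the $A$-slot just before the
$B$-slot. By \eqref{eq:link}, every copy of $A$ is used by an early slot or a
slot of $z$.

The early slots use the whole first $A$-block of $w$. Indeed, if they left one
of its positions unused, the $d$ early $A$-slots would have distinct values
among the other $d-1$. Suppose that the early slots use $h$ positions in $y$.
They then use $d-h$ positions in the second $A$-block, leaving $h+\kappa$
copies of $A$ to the slots of $z$. In particular $h\le|z|$, so the early slots
and the slots of $z$ together use fewer than $L$ positions in $y$. They thus
exhaust no block $s_e^L$, and an $s_e$-slot of $z$ uses no position after that
block.

It follows that the $h+\kappa$ remaining copies of $A$ are used by vertex slots
of $z$. Let $S$ consist of $\kappa$ of these vertices. By \eqref{eq:link}, all
their copies in $y$ are used by early slots or slots of $z$. Among their copies
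in $y_e,\dots,y_m$, early slots use at most $h$, vertex slots of $z$ use at
most $n-h-\kappa$, and separator slots of $z$ use at most $n\rho(e)$. Hence
\[
 n\sum_{v\in S}b_v(e)\le n\rho(e)+n-\kappa<n(\rho(e)+1),
\]
which gives \eqref{eq:indep}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
Apply Theorem~\ref{thm:main} with the role of $A$ played by an auxiliary
criterion that occurs in neither order. The suffixes starting at the last
position where $w$ and $w'$ differ have a surplus. So there are rankings of a
set $X$ of $q+1$ students under which $w$ rejects only $y$ and $w'$ rejects
only $y'\ne y$.

For each $x\in X\setminus\{y'\}$, add a student $x^+$ and a college $c_x$ of
capacity one that ranks $x$ above $x^+$. Student $x$ lists $(c_0,c_x)$, student
$x^+$ lists $(c_x,c_0)$, and $y'$ lists only $c_0$. Every criterion of $c_0$
ranks the $q$ new students above all of $X$.

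Under $w'$, college $c_0$ rejects only $y'$, so $\mu(w')=X\setminus\{y'\}$.
Under $w$, let $Y$ be the set of students in $X\setminus\{y'\}$ whom $c_0$
eventually rejects. Then $y\in Y$. For each $x\in Y$, student $x^+$ is
displaced from $c_x$, applies to $c_0$, and is admitted. Since $c_0$ has only
$q$ slots, $\mu(w)$ is exactly $\mu(w')$ with each $x\in Y$ replaced by $x^+$.
Every criterion strictly prefers this class.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:close}}

\begin{proof}
Let $\mu^0$ and $\mu^1$ be the assignments of students to colleges before and
after $c$ is closed. Let $D$ be the set of students whose assignments differ.

\medskip\noindent\emph{Step 1: Monotonicity and menus.}
Because the order of proposals is irrelevant, we can compute $\mu^1$ by running
DA to $\mu^0$, releasing the students held by $c$, and continuing with $c$
closed. In this continuation, students only move down their lists, and occupied
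slots outside $c$ stay occupied. Let $U$ be the set of students who become
unmatched, and let $g_d\ge0$ be the increase in enrollment at $d\ne c$. Then
\begin{equation}\label{eq:flow}
 |U|+\sum_{d\ne c}g_d\le\bar q .
\end{equation}

For $a\in\{0,1\}$, let $M_i^a$ be the set of colleges $d$ that student $i$
would obtain in market $a$ by listing only $d$. This \emph{menu} depends only
on the other students' lists. By strategy-proofness, $i$ receives the first
college on her list that lies in her menu, and is unmatched if there is none.
The preceding paragraph applies to any lists, so $M_i^1\subseteq M_i^0$. Thus
$i\in D$ if and only if her list meets $M_i^0$ and its first entry in $M_i^0$
lies outside $M_i^1$.

\medskip\noindent\emph{Step 2: Normalized popularity.}
Let $H$ consist of the $k-1$ most popular colleges. Put
$x_d=p_d/\sum_{d'\notin H}p_{d'}$ for every $d\in C$, and
$x(B)=\sum_{d\in B}x_d$. A list can be generated from independent draws from
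$p$ by discarding repetitions. This gives three facts.
\begin{enumerate}
\item[(F1)] Given any earlier entries, the next entry of a list lies in $B$
with probability at most $x(B)$.
\item[(F2)] Every list has an entry outside $H$. The first such entry is $d$
with probability $x_d$.
\item[(F3)] For $B\subseteq H$, some member of $B$ precedes the first entry
outside $H$ with probability $x(B)/(1+x(B))$.
\end{enumerate}
Put $h_i=x(M_i^1\cap H)$. By (F3), given the other lists, $\mu^1$ assigns $i$
to a college in $H$ with probability at least $h_i/(1+h_i)$. Therefore
\begin{equation}\label{eq:heavy}
 \sum_i\E\Bigl[\frac{h_i}{1+h_i}\Bigr]\le k\bar q .
\end{equation}

\medskip\noindent\emph{Step 3: Open colleges.}
For $d\notin H$, let $F_d$ be the set of students whose first entry outside $H$
is $d$. Say that $d$ is \emph{open to $i$} if some slot of $d$ ranks fewer than
$k\bar q$ members of $F_d\setminus\{i\}$ above $i$. This event does not depend
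on $i$'s list. Let $a_{id}$ be its probability, and let $O_i$ be the sum of
$x_d$ over the colleges $d\notin H$ that are open to $i$.

Every $d\in M_i^1\setminus H$ is open to $i$. To see this, suppose that $i$
lists only $d$ and obtains slot $\sigma$. By stability, each member of
$F_d\setminus\{i\}$ whom $\sigma$ ranks above $i$ holds another slot of $d$ or
a slot in $H$. There are fewer than $k\bar q$ such slots. Hence
\begin{equation}\label{eq:menu}
 x(M_i^1)\le h_i+O_i .
\end{equation}

Put $R=k\bar q^2$. College $d$ is open to at most $R$ members of $F_d$. By (F2)
and independence, every fixed set $S$ of students satisfies
\begin{equation}\label{eq:count}
 x_d\sum_{i\in S}a_{id}\le\E\bigl[\min\{R,|S\cap F_d|\}\bigr].
\end{equation}

For $d\ne d'$, the events that $d$ and $d'$ are open to $i$ have nonpositive
covariance. Indeed, the indicator of the first is nonincreasing in
$F_d\setminus\{i\}$. Given that set, each remaining student other than $i$
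joins $F_{d'}$ independently with probability $x_{d'}/(1-x_d)$. The conditional
probability of the second event is therefore nondecreasing in
$F_d\setminus\{i\}$. A nonincreasing and a nondecreasing function of
independent indicators have nonpositive covariance \citep{Harris}. Using
\eqref{eq:count} with $S=I$, we obtain
\begin{equation}\label{eq:var}
 \sum_i\operatorname{Var}(O_i)\le\sum_{d\notin H}x_d^2\sum_ia_{id}
 \le R\sum_{d\notin H}x_d=R .
\end{equation}

\medskip\noindent\emph{Step 4: Strong students are scarce.}
Define
\[
 \delta=\frac1{4k},\qquad
 \beta=\frac{1}{2(R+1)}\Bigl(\frac{\delta}{2R}\Bigr)^R,\qquad
 \gamma=\frac{\beta}{12}.
\]
Call $i$ \emph{strong} if $\E[O_i]>1-3\gamma$. The set $S$ of strong students
is deterministic. Put $s=|S|$. We claim that if $s>R$, then
\begin{equation}\label{eq:scarce}
 x(B)\le\tfrac12\qquad
 \text{for every }B\subseteq C\setminus H\text{ with }|B|\le ks .
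\end{equation}
Let $G=\{d\notin H:x_d\ge\delta/s\}$, and let $N_d=|S\cap F_d|$, which is
binomial with parameters $s$ and $x_d$. For $d\in G$,
\begin{align*}
 \E[(N_d-R)^+]
 &\ge\frac{\E[N_d\mathbf 1\{N_d>R\}]}{R+1}
  =\frac{sx_d}{R+1}\Pr[\mathrm{Bin}(s-1,x_d)\ge R]\\
 &\ge\frac{sx_d}{R+1}\binom{s-1}{R}\Bigl(\frac\delta s\Bigr)^R
   \Bigl(1-\frac\delta s\Bigr)^{s}\ge\beta sx_d .
\end{align*}
The last step uses $\binom{s-1}{R}\ge(s/(2R))^R$ and
$(1-\delta/s)^s\ge1-\delta\ge1/2$. Summing \eqref{eq:count} over $d\notin H$
now gives
\[
 s(1-3\gamma)<\sum_{i\in S}\E[O_i]
 \le s-\sum_{d\notin H}\E[(N_d-R)^+]\le s-\beta s\,x(G).
\]
Thus $x(G)<1/4$, and $x(B)\le x(G)+ks\cdot\delta/s\le1/2$, as claimed.

\medskip\noindent\emph{Step 5: Exceptional students.}
Let $L_i$ be the set of colleges listed by strong students other than $i$. Put
\[
 B_i=M_i^1\quad(i\notin S),\qquad B_i=M_i^1\cap L_i\quad(i\in S).
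\]
The set $B_i$ does not depend on $i$'s list. Call $i$ \emph{exceptional} if
$x(B_i)>1-\gamma$.

If $i\notin S$ is exceptional, \eqref{eq:menu} implies that $h_i>\gamma$ or
$O_i>\E[O_i]+\gamma$. If $i\in S$ is exceptional and $s>R$, then
\eqref{eq:scarce} implies that $h_i>1/2-\gamma>\gamma$. If $s\le R$, there are
at most $R$ strong students in all. Apply Markov's inequality to
\eqref{eq:heavy} and Chebyshev's inequality to \eqref{eq:var}. The expected
number of exceptional students is at most
\[
 K_1=R+\frac{k\bar q(1+\gamma)}{\gamma}+\frac{R}{\gamma^2}.
\]

\medskip\noindent\emph{Step 6: Counting displaced students.}
Call $i$ \emph{absorbed} if $i\in D$ and her list avoids $B_i$. Condition on
the other lists, and reveal $i$'s list up to its first entry in $M_i^0$, or in
full if there is none. This determines whether $i$ is exceptional and whether
$i\in D$. If $i\in D$, the revealed entries avoid $M_i^1\supseteq B_i$. If she
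is also not exceptional, then by (F1) each later entry avoids $B_i$ with
conditional probability at least $\gamma$. Therefore
\begin{equation}\label{eq:absorb}
 \Pr[i\in D]\le\Pr[i\text{ is exceptional}]
 +\gamma^{-k}\Pr[i\text{ is absorbed}].
\end{equation}

An absorbed student outside $S$ lists no college in $M_i^1$, so she belongs to
$U$. By \eqref{eq:flow} and \eqref{eq:absorb},
\[
 \E|D\setminus S|\le K_2,\qquad\text{where }K_2=K_1+\gamma^{-k}\bar q .
\]

An absorbed student in $S$ either belongs to $U$ or moves to a college
$d\ne c$ that no other strong student lists. Distinct such students move to
distinct colleges. At each of these colleges, either $g_d\ge1$ or some student
leaves, and a student who leaves must belong to $D\setminus S$. By
\eqref{eq:flow}, at most $\bar q+|D\setminus S|$ strong students are absorbed.
Applying \eqref{eq:absorb} again gives
\[
 \E|D\cap S|\le K_1+\gamma^{-k}(\bar q+K_2).
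\]
The sum of the last two bounds depends only on $k$ and $\bar q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

\begin{proof}
Let $\bar X$ be the set of students who apply to $c$ when it is closed. This
set does not depend on $c$'s order. Run DA with order $w$, revealing each list
entry only when the student is about to apply there. Then close $c$ and
continue, as in the proof of Lemma~\ref{lem:close}, whose notation we keep.

If $\mathcal A_c(w)\ne\bar X$, some entry revealed in the continuation is $c$.
Only students in $D$ reveal entries in the continuation, so there are at most
$k|D|$ such entries. By (F1), each equals $c$ with probability at most $x_c$,
conditional on everything revealed before it. Hence
\[
 \Pr[\mathcal A_c(w)\ne\bar X]\le\min\{1,\,kx_c\,\E|D|\}
 \le kK_0\min\{1,x_c\}.
\]
By (F2) if $c\notin H$, and by (F3) if $c\in H$, we have
$\pi_c\ge\frac12\min\{1,x_c\}$. The same argument applies to $w'$, so the first
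claim holds with $K=4kK_0$. When the two applicant sets coincide,
\eqref{eq:rep} and dominance give the comparison. Summing over colleges and
using $\sum_c\pi_c=k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boston}}

\begin{proof}
If dominance fails, let the $q+1$ students from Theorem~\ref{thm:main} list
only $c_0$. The Boston outcomes are then the single-college choices, so the
comparison fails.

Suppose that $w'\dom_A w$. As long as $c_0$ has received at most $q$ acceptable
applications in total, both orders admit exactly the acceptable applicants and
place them in an initial segment of the slots. During these rounds, the two
runs assign the same students to every college. If the total never exceeds $q$,
the two classes are equal.

Otherwise, consider the round in which the total first exceeds $q$. Let $P$ be
the set already admitted, let $h=|P|$, and let $X$ be the set of acceptable
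applicants in that round. Under both orders, $c_0$ is full at the end of the
round, so
\[
 \mu^{\mathrm{BM}}(w')=P\cup\Ch_{(w')^{-h}}(X),\qquad
 \mu^{\mathrm{BM}}(w)=P\cup\Ch_{w^{-h}}(X).
\]
Comparing subsets of $I\setminus P$ through their unions with $P$ defines a
responsive preference. The result therefore follows from \eqref{eq:suffix}.
\end{proof}

\end{document}
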